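\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title{The Entropic Region Is Not a Borel Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the entropic region $\Gamma_n^*$, the set of entropy vectors of $n$ discrete random variables with finite entropies, is not a Borel set when $n$ is large. Hence no countable family of information inequalities characterizes it, even if the inequalities are conditional and nonlinear and the family is not computable. For every large fixed $n$, the validity of conditional linear information inequalities is $\Pi^1_1$-complete, and so lies outside the arithmetical hierarchy. Both results come from a universality theorem, which also shows that the sets of marginal entropies definable by rational affine constraints are exactly the $\Sigma^1_1$ sets. The proof runs an infinite computation inside a distribution of finite entropy, and uses a single equation between two entropies to certify that a marked instruction is executed infinitely often.
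\end{abstract}

\section{Introduction}

Which vectors occur as the joint entropies of $n$ discrete random variables? The set $\Gamma_n^*$ of such vectors encodes every constraint that Shannon entropy obeys, and describing it has been a goal of information theory since the work of Zhang and Yeung \cite{zy97,zy98}.

Simple descriptions are known to be impossible. Mat\'u\v{s} showed that the closure $\overline{\Gamma_n^*}$ needs infinitely many linear inequalities for $n\ge4$ \cite{matus-inf}, and found a piecewise linear constraint on a face of $\Gamma_3^*$ \cite{matus-pl}. The region is not semialgebraic for $n\ge3$ \cite{gmm}. Kaced and Romashchenko \cite{kr} gave conditional inequalities that hold on $\Gamma_n^*$ and fail on its closure.

Algorithmic descriptions are impossible as well. Li \cite{li-affine} proved that conditional affine information inequalities are undecidable. Li \cite{li-linear}, and independently K\"uhne and Yashfe \cite{ky}, extended this to conditional linear inequalities, and Yashfe \cite{yashfe} treated the closure. Abo Khamis, Kolaitis, Ngo and Suciu \cite{akns} placed several related problems at low levels of the arithmetical hierarchy.

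None of these results excludes a description by an infinite list of inequalities. Indeed $\overline{\Gamma_n^*}$, like any closed convex set, is cut out by countably many half-spaces. Its interior is entropic \cite{matus-two}, so one could hope that countably many further conditional inequalities, such as those of \cite{zy97,matus-pl,kr}, would settle the boundary.

In this paper we show that no such list exists, and we determine the exact complexity of conditional information inequalities. As in \cite{li-affine}, the region $\Gamma_n^*$ is defined using all discrete random variables with finite entropies. We prove the following.
\begin{itemize}
\item (No countable characterization) For all large $n$, the set $\Gamma_n^*$ is analytic but not Borel (Theorem \ref{thm:borel}).
\item (Conditional linear information inequalities) For every large fixed $n$, their validity is $\Pi^1_1$-complete (Corollary \ref{cor:pi11}). It remains undecidable given an oracle for all true sentences of arithmetic.
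\item (Universality) A set $\cA\subseteq[0,\infty)^d$ has the form
\[
\{(H(X_1),\ldots,H(X_d)):\ \mathbf{A}\mathbf{h}(X^n)=\mathbf{b}\}
\]
for some $n$ and rational $\mathbf{A},\mathbf{b}$ if and only if it is $\Sigma^1_1$ (Corollary \ref{cor:univ}).
\end{itemize}
The last statement is an analogue for entropy of the theorem that Diophantine sets are the recursively enumerable sets. For example, affine constraints with auxiliary variables can express that $H(X_3)=H(X_1)H(X_2)$, or that $H(X_1)$ is irrational. They can also express addition of cardinalities of uniform variables, which was left unsettled in \cite{li-affine}. Table \ref{tab} compares the three usual versions of the region.

The main obstacle is compactness. Up to relabeling, distributions of bounded entropy form a compact set in total variation, on which conditional independence relations and upper bounds on joint entropies are closed conditions. A lower bound on an entropy is not closed, since entropy is discontinuous on countable alphabets \cite{hy}. We exploit this by placing step $m$ of a computation on an event of probability $2^{-m-1}$, and arranging that the $k$-th execution of a marked instruction contributes exactly $2^{-k}$ bits to a certain conditional entropy, however late it occurs. The total is one bit exactly when the instruction is executed infinitely often. A divisibility argument prevents any other source from supplying the missing entropy.

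Several ingredients come from earlier work. From \cite{li-affine} we adapt the description of a graph by two random variables, the reading of a bit through its product with a uniform bit, and the divisibility test behind the predicate FLIP. The contrast between even and odd alphabets in the Fano and non-Fano configurations is from \cite{matus-part,dfz}. Real numbers were represented by Bernoulli parameters in \cite{li-fo}, using alternating quantifiers over random variables. Recurrence as a source of $\Sigma^1_1$-hardness goes back to Harel, Pnueli and Stavi \cite{hps}.

Countably infinite alphabets are essential to our results, and the value of $n$ is large and has not been optimized. We do not settle the following questions:
\begin{itemize}
\item What is the least $n$ for which $\Gamma_n^*$ is not Borel?
\item Is the set of rational points of $\Gamma_n^*$ itself $\Sigma^1_1$-complete?
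\item Can $\overline{\Gamma_n^*}$ be approximated by an algorithm to any given precision?
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Region & Conditional linear inequalities\\
\hline\hline
Finite alphabets & $\sigma$-compact & Undecidable \cite{li-linear,ky}, arithmetical\\
\hline
Closure $\overline{\Gamma_n^*}$ & Closed and convex & Undecidable \cite{yashfe}, arithmetical\\
\hline
$\Gamma_n^*$ & Analytic, not Borel (this paper) & $\Pi^1_1$-complete (this paper)\\
\hline
\end{tabular}
\medskip
\caption{\label{tab}The three versions of the entropic region.}
\end{table}

Section \ref{sec:region} recalls the definitions and the facts we need from descriptive set theory. Section \ref{sec:bool} defines Boolean operations by conditional independence. Section \ref{sec:comp} contains the main construction. Section \ref{sec:borel} proves that $\Gamma_n^*$ is not Borel, and Section \ref{sec:related} derives the other results.

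\subsection*{Notations}

All random variables have finite or countably infinite support and finite entropy. Logarithms are to base $2$, $H_b$ is the binary entropy function, $[n]=\{1,\ldots,n\}$, and $X^n=(X_1,\ldots,X_n)$. We write $X\preceq Y$ if $X$ is a function of $Y$, and $X\equiv Y$ if each is a function of the other. A \emph{conditional independence relation} $X\perp Y|Z$ is the equation $I(X;Y|Z)=0$, where $X,Y,Z$ are tuples that may overlap. Thus $X\preceq Z$ is such a relation, and mutual independence is a conjunction of them. We often use the implication
\begin{equation}
V\preceq(X,Z)\ \wedge\ V\preceq(Y,Z)\ \wedge\ X\perp Y|Z\quad\Rightarrow\quad V\preceq Z.\label{eq:meet}
\end{equation}

\section{Entropic Region and Analytic Sets\label{sec:region}}

The entropy vector $\mathbf{h}(X^n)\in\mathbb{R}^{2^n-1}$ has entries $H(X_S)$, indexed by the nonempty sets $S\subseteq[n]$. The entropic region $\Gamma_n^*$ is the set of all such vectors. We write $\mathbf{h}(X^n|Q)$ for the vector with entries $H(X_S|Q)$.

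A subset of $\mathbb{R}^d$ is \emph{analytic} if it is a projection of a Borel set, and \emph{coanalytic} if its complement is analytic. A set of integers or of real vectors is $\Sigma^1_1$, or effectively analytic, if membership can be written as $\exists\beta\in\mathbb{N}^{\mathbb{N}}:\varphi$, where $\varphi$ is arithmetical. This means that $\varphi$ quantifies only over integers, and accesses real coordinates by comparing them with rationals. The complement of a $\Sigma^1_1$ set is $\Pi^1_1$. The $\Sigma^1_1$ sets are analytic, and are closed under finite intersections and projections. We use the following classical facts \cite{kechris,mosch}.
\begin{enumerate}
\item[(F1)] (Kleene normal form) For each $\Sigma^1_1$ set $\cA\subseteq[0,1]^c$ there is a decidable predicate $D$ such that, for all $\alpha_1,\alpha_2,\ldots\in\{0,1\}^c$,
\[
\sum_{m\ge1}2^{-m}\alpha_m\in\cA\quad\Leftrightarrow\quad\exists\beta\in\mathbb{N}^{\mathbb{N}}\ \forall m\ge1:\ D(\alpha^m,\beta^m).
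\]
\item[(F2)] There is a $\Sigma^1_1$ subset of $[0,1]$ that is not Borel. There is a subset of $\mathbb{N}$ that is $\Sigma^1_1$-complete under many-one reductions, and no such set is arithmetical. For each $d$, there is a $\Sigma^1_1$ subset of $[0,1]\times[0,\infty)^d$ whose sections over the points of $[0,1]$ are all the analytic subsets of $[0,\infty)^d$.
\item[(F3)] (Souslin \cite[Thm.~14.11]{kechris}) A set that is analytic and coanalytic is Borel. Also, a countable union of coanalytic sets is coanalytic.
\item[(F4)] (Luzin \cite[Thm.~18.11]{kechris}) If $\mathcal{B}\subseteq\mathbb{R}\times\mathbb{R}^m$ is Borel, then the set of $s$ for which exactly one $\mathbf{g}$ satisfies $(s,\mathbf{g})\in\mathcal{B}$ is coanalytic.
\end{enumerate}

A distribution on $\mathbb{N}^n$ can be coded by one sequence $\beta$, and the statement that its entropy vector equals $\mathbf{v}$ is arithmetical. Hence $\Gamma_n^*$ is $\Sigma^1_1$. In contrast, the entropy vectors of distributions on $[k]^n$ form the image of a simplex under a computable continuous map. Taking the union over $k$, or its closure, gives the upper bounds in the first two rows of Table \ref{tab}.

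\section{Boolean Predicate\label{sec:bool}}

Write $\mathrm{TRIPLE}(Y_1,Y_2,Y_3)$ if the three variables are pairwise independent and each is a function of the other two. They are then uniform on finite sets of the same size \cite{zy97}. The \emph{Fano-non-Fano condition} on $Y_1,Y_2,Y_3,Y_{12},Y_{13},Y_{23},Y_{123}$ says that $Y_1,Y_2,Y_3$ are mutually independent, and that $\mathrm{TRIPLE}(Y_i,Y_j,Y_{ij})$ and $\mathrm{TRIPLE}(Y_{ij},Y_k,Y_{123})$ hold whenever $\{i,j,k\}=[3]$ and $i<j$.

\begin{lem}[{\cite[Sec.~II]{li-linear}, following \cite{dfz}}]\label{lem:fnf}
The Fano-non-Fano condition holds if and only if, after relabeling, $Y_1,Y_2,Y_3$ are independent and uniform on a finite abelian group $G$, with $Y_{ij}=Y_i+Y_j$ and $Y_{123}=Y_1+Y_2+Y_3$.
\end{lem}

The homomorphism $(Y_1,Y_2,Y_3)\mapsto(Y_{12},Y_{13},Y_{23})$ has kernel $\{(g,g,g):2g=0\}$. So $Y_{23}\preceq(Y_{12},Y_{13})$ holds exactly when $G\cong\F^N$ for some $N\ge0$, and $Y_{23}\perp(Y_{12},Y_{13})$ holds exactly when $|G|$ is odd. Adding the first or the second relation to the Fano-non-Fano condition gives predicates $\mathrm{TWO}(Y_1)$ and $\mathrm{ODD}(Y_1)$, each with six auxiliary variables. They say that $Y_1$ is uniform on a set whose size is a power of two, or odd, respectively.

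Linear constraints cannot force a variable to be a single bit, because they are preserved by taking independent copies. We now show that they can force a family of variables to be vectors of bits, related by coordinatewise Boolean operations.

Name the coordinates of $\F^{\ell+8}$ as $b_1,\ldots,b_\ell$ (the \emph{data bits}) and $y,y',x,x',w,w',u,u'$ (the \emph{masks}). For $0\le i\le4$, let $\cR_i$ be the ring of Boolean functions of the data bits and the first $i$ pairs of masks. We take one random variable $X_f$ for each $f\in\cR_4$. In a \emph{standard model}, the data bits have an arbitrary joint distribution, the masks are uniform and independent of them, and $X_f$ is the value of $f$. Define
\[
\mathrm{BOOL}(\{X_f\}):\ \text{all conditional independence relations among the $X_f$ that hold in every standard model.}
\]
This is a finite conjunction. Call a tuple of functions \emph{free} if it is uniformly distributed in every standard model, and \emph{free over $f$} if it is also independent of $f$ there. For a free pair $(f,g)$, the predicate BOOL includes $\mathrm{TRIPLE}(X_f,X_g,X_{f+g})$.

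\begin{prop}\label{prop:bool}
If $\mathrm{BOOL}(\{X_f\})$ holds, then $N:=H(X_y)$ is an integer, $H(X_f)=N$ for every free $f\in\cR_3$, and there are random vectors $B_1,\ldots,B_\ell\in\F^N$ such that
\[
X_f\equiv f(B_1,\ldots,B_\ell)\qquad\text{for all }f\in\cR_0,
\]
where $f$ is applied separately in each of the $N$ coordinates.
\end{prop}

\begin{IEEEproof}
Every relation among the $X_f$ that we use without proof holds in the standard models, and so belongs to BOOL.

\emph{Step 1: additive labels.} Apply Lemma \ref{lem:fnf} to the seven nonzero sums of $u,u',w$. Since $X_{u'+w}\preceq(X_{u+u'},X_{u+w})$, the group is $G=\F^N$ for some $N$. We obtain uniform $G$-valued variables $K\equiv X_u$ and $K'\equiv X_{u'}$ with $K+K'\equiv X_{u+u'}$. If $f\in\cR_3$ is free, then $(f,u)$ is a free pair, so $H(X_f)=N$.

Let $f\in\cR_3$ be arbitrary, and write
\[
K=a(X_f,X_{f+u}),\qquad K'=a'(X_f,X_{f+u'}),\qquad K+K'=c(X_{f+u},X_{f+u'}).
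\]
The variables $X_f,X_{f+u},X_{f+u'}$ are independent, so $a(r,s)+a'(r,s')=c(s,s')$ on the product of their supports. Fix $s'$ and put $V_f:=a'(X_f,s')$. Then
\[
V_f\preceq X_f,\qquad V_f+K\preceq X_{f+u}.
\]
The variable $V_f+K$ is uniform on $G$, and $H(X_{f+u})=N$ because $(f+u,u')$ is a free pair. Hence $V_f+K\equiv X_{f+u}$, and $X_f\preceq(X_{f+u},X_u)\equiv(V_f,K)$. As $K\perp X_f$, \eqref{eq:meet} gives $X_f\equiv V_f$.

For $f,g\in\cR_3$, the sum $V_f+V_g$ is a function of $(X_f,X_g)$ and also of $(X_{f+u},X_{g+u})$. These pairs are independent given $X_{f+g}$, so $V_f+V_g\preceq X_{f+g}$. By symmetry, $V_f+V_g+V_{f+g}$ is a function of each of $X_f,X_g,X_{f+g}$ alone. It is therefore constant whenever $X_f\perp X_g$. For any $f,g\in\cR_2$, this gives, up to additive constants,
\[
V_{f+g}+V_w+V_{w'}=V_{f+g+w+w'}=V_{f+w}+V_{g+w'}=V_f+V_g+V_w+V_{w'}.
\]
Subtract from each $V_f$ its value at one fixed outcome of positive probability. Then $V_{f+g}=V_f+V_g$ for all $f,g\in\cR_2$.

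\emph{Step 2: multiplication acts by projections.} Let $f\in\cR_1$, and let $(z,z')$ be a pair in $\cR_2$ that is free over $f$. Given a value of $X_f$, the labels $V_z,V_{z'}$ are independent and uniform, and
\[
V_{fz}=\phi(V_z),\qquad V_{fz'}=\phi'(V_{z'}),\qquad V_{fz}+V_{fz'}=\phi''(V_z+V_{z'})
\]
for some maps $\phi,\phi',\phi''$. The identity $\phi(s)+\phi'(s')=\phi''(s+s')$ on $G^2$ forces these maps to be affine with a common linear part. Let $P_f$ be that linear part for the pair $(x,x')$. It is a random matrix with $P_f\preceq X_f$. Using also the pair $(z,x)$, we get
\begin{equation}
V_{fz}+P_fV_z\preceq X_f\qquad\text{if $z=x$, or if $z\in\cR_1$ is free over $f$.}\label{eq:lin}
\end{equation}

Now condition on $\{X_f\}_{f\in\cR_1}$. The label $V_x$ is still uniform, so \eqref{eq:lin} shows that $P_{f+g}=P_f+P_g$ and $P_1=I$. The variables $X_{fx}$ and $X_{(1+f)x}$ are conditionally independent and together determine $X_x$. Hence $\operatorname{rank}P_f+\operatorname{rank}(I+P_f)=N$. Thus $G=\ker P_f\oplus\ker(I+P_f)$, and $P_f$ is a projection. Since $X_{gfx}$ is conditionally a function of $X_{fx}$, the matrix $P_{gf}$ vanishes on $\ker P_f$. Likewise $P_{g(1+f)}$ vanishes on the image of $P_f$. Therefore
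\begin{equation}
P_gP_f=(P_{gf}+P_{g(1+f)})P_f=P_{gf}\qquad(f,g\in\cR_1).\label{eq:mult}
\end{equation}

\emph{Step 3: a common basis.} Let $\mathcal{S}=\{f+z:\ f\in\cR_0,\ z\in\{0,y,y',y+y'\}\}$. If $z,z'$ are distinct and nonzero, then $X_{f+z}\perp X_{g+z'}$ for all $f,g\in\cR_0$. Any value of $P_{f+z}$ then occurs together with any value of $P_{g+z'}$, and the two commute by \eqref{eq:mult}. For fixed $z'\ne0$, the functions $f+z$ with $z\notin\{0,z'\}$ span $\mathcal{S}$. The functions $g+z'$ with $z'\neq0$ also span $\mathcal{S}$. By additivity, all possible values of all the matrices $P_f$, $f\in\mathcal{S}$, commute. They are projections, so after one change of basis of $G$ they are all diagonal. Let $B_i$ be the diagonal of $P_{b_i}$. By additivity and \eqref{eq:mult}, the diagonal of $P_f$ is $f(B_1,\ldots,B_\ell)$ for $f\in\cR_0$.

\emph{Step 4: the diagonal is the label.} It remains to show that the diagonal of $P_f$ differs from $V_f$ by a constant. Fix a coordinate, and let $p_f,v_f\in\F$ be the corresponding entries. For a free pair $(f,g)$ in $\mathcal{S}$, \eqref{eq:lin} gives
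\begin{equation}
v_{fg}+p_fv_g\preceq X_f,\qquad v_{fg}+p_gv_f\preceq X_g.\label{eq:sym}
\end{equation}
So $p_fv_g+v_fp_g$ is a function of $X_f$ plus a function of $X_g$. Taking differences between any two values of $X_f$ and any two values of $X_g$, we obtain $\Delta p_f\,\Delta v_g=\Delta v_f\,\Delta p_g$. Neither $v_f$ nor $v_g$ is constant, so there is a unique $\lambda\in\F$ for which $p_f+\lambda v_f$ and $p_g+\lambda v_g$ are constant. Apply this to the pairs $(f+y,y')$, $f\in\cR_0$, which share their second member. By additivity, one $\lambda$ makes $p_f+\lambda v_f$ constant for all $f\in\mathcal{S}$.

Suppose $\lambda=0$, so that these $p_f$ are constants. By \eqref{eq:sym}, for a free pair $(f,g)$ the variable $v_{fg}+p_fv_g+p_gv_f$ is a function of $X_f$ and also of $X_g$, and hence is constant. Add this expression for the pairs $(y,y')$ and $(y,y+y')$. The terms containing $p_y$ or $p_{y'}$ cancel, and $yy'+y(y+y')=y$. So $v_y$ is constant, a contradiction. Hence $\lambda=1$ in every coordinate.
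\end{IEEEproof}

\section{Construction of Infinite Computations\label{sec:comp}}

All our results follow from the next theorem.

\begin{thm}\label{thm:main}
Let $\cA\subseteq[0,\infty)^d$ be $\Sigma^1_1$. There is a finite set $\mathcal{C}$ of conditional independence relations among random variables $Z_0,\ldots,Z_d,U,T$ and finitely many others, such that:
\begin{enumerate}
\item[(a)] Every solution of $\mathcal{C}$ satisfies $H(U|T)\le H(Z_0)$.
\item[(b)] The vectors $(H(Z_0),\ldots,H(Z_d))$ arising from solutions of $\mathcal{C}$ with $H(U|T)=H(Z_0)$ are exactly the sums
\[
\sum_{j=1}^N(1,\mathbf{s}_j),\qquad N\ge0,\quad\mathbf{s}_1,\ldots,\mathbf{s}_N\in\cA.
\]
\end{enumerate}
\end{thm}

We build $\mathcal{C}$ in the following subsections, adding data bits as they are needed.

\subsection{Construction of Registers}

Take variables $S_0,S_1$ and $T\equiv(S_0,S_1)$. Impose $\mathrm{BOOL}(\{X_f\})$, and require $X_{b_1},\ldots,X_{b_\ell}$ to be mutually independent given $T$. With $B_i$ as in Proposition \ref{prop:bool}, the \emph{register} of the data bit $b_i$ in coordinate $j\in[N]$ is
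\[
r_i:=\mathbf{P}(B_{i,j}=1\,|\,T)\in[0,1].
\]
We usually suppress $j$. The relation $X_{b_i}\perp T$ makes the register constant, and $X_{b_i}\perp T|S_0$ makes it a function of $S_0$, and similarly for $S_1$.

Conversely, given a distribution of $(S_0,S_1)$ and values of the registers, the \emph{canonical model} draws the data bits independently given $T$ with these probabilities, draws independent uniform masks, and lets $X_f$ be the value of $f$. It has $N=1$.

For $f\in\cR_0$ and $S\in\{T,S_0,S_1\}$, define
\[
\mathrm{FAIR}(f|S):\ X_y\perp(X_f,S)\ \wedge\ X_{y+f}\perp(X_y,S).
\]
This implies $H(X_f|S)=H(X_f|X_y,S)=H(X_{y+f}|X_y,S)=N$. So every coordinate of $f(B_1,\ldots,B_\ell)$ is a uniform bit given $S$. In the canonical model, this property is equivalent to $\mathrm{FAIR}(f|S)$.

\begin{lem}\label{lem:poly}
Let $q$ be an integer polynomial in the registers, and let $S\in\{T,S_0,S_1\}$. By adding data bits and conditional independence relations, one can force $\mathbf{E}[q\,|\,S]=0$ in every coordinate. Every canonical model with $\mathbf{E}[q\,|\,S]=0$ extends to a canonical model of the added relations.
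\end{lem}

\begin{IEEEproof}
First let $q$ be multilinear. Write it as a sum of at most $2^\kappa$ terms $\pm m_k$, where the $m_k$ are monomials, repeated as necessary. Add data bits $e_0,\ldots,e_\kappa$ with $\mathrm{FAIR}(e_i|T)$, and read $e_1,\ldots,e_\kappa$ as an index $k\in[2^\kappa]$. Regarding $m_k$ as a product of data bits, define
\[
f=\begin{cases}
e_0\vee m_k&\text{if term $k$ has sign $+$,}\\
e_0\wedge\neg m_k&\text{if term $k$ has sign $-$,}\\
e_0&\text{if there is no term $k$.}
\end{cases}
\]
The data bits are independent given $T$, so $\mathbf{P}(f=1|T)=\frac12+2^{-\kappa-1}q$ in each coordinate. It suffices to impose $\mathrm{FAIR}(f|S)$. For general $q$, replace repeated factors by the registers of new data bits, and equate these with the old registers using the multilinear case with $S=T$.
\end{IEEEproof}

Taking $S=T$ imposes the pointwise equation $q=0$.

\subsection{Construction of Logarithms}

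We next convert a register with value $2^{-m}$ into exactly $m$ bits of entropy. Let $b$ be a data bit with vector $B\in\F^N$, and let $S$ be either $T$ or a constant. Using a new data bit $e$, define
\[
\mathrm{IND}(b|S):\ \mathrm{FAIR}(e|T)\ \wedge\ X_{eb}\perp X_{(1+e)b}\,|\,(X_e,S).
\]
The vector of $e$ is uniform on $\F^N$ and independent of $(B,T)$. So for every subset of $[N]$, the parts of $B$ inside and outside that subset are independent given $S$. Hence the coordinates of $B$ are mutually independent given $S$. The predicate holds in every canonical model in which $e$ has register $1/2$.

Let $\mathrm{TWO}(U|S)$ and $\mathrm{ODD}(U'|S)$ be the earlier predicates with every relation conditioned on $S$. Define
\begin{align*}
\mathrm{LOG}(b,U|S):\ \exists U':\ &\mathrm{IND}(b|S)\ \wedge\ \mathrm{TWO}(U|S)\ \wedge\ \mathrm{ODD}(U'|S)\\
&\wedge\ X_b\preceq(U,S)\ \wedge\ U'\perp X_b|S\ \wedge\ U\preceq(U',X_b,S).
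\end{align*}

\begin{lem}\label{lem:log}
Suppose $\mathrm{LOG}(b,U|S)$ holds, and that given $S=s$ the $j$-th coordinate of $B$ equals $1$ with probability $2^{-m_j}$, for integers $m_j\ge0$. Then $H(U|S=s)=\sum_jm_j$.

Conversely, consider a canonical model in which $e$ has register $1/2$ and $b$ has register $2^{-m(S)}$, where $m(S)$ is a nonnegative integer with finite mean. It extends to a solution of $\mathrm{LOG}(b,U|S)$ with finite entropies.
\end{lem}

\begin{IEEEproof}
Condition on $S=s$, and let $m=\sum_jm_j$. The variable $U$ is uniform on $2^k$ values for some $k$. The event $B=(1,\ldots,1)$ has probability $2^{-m}$ and is determined by $U$, so it consists of $2^{k-m}$ values of $U$. On this event, $U$ is uniform on those values and is a function of $U'$, which is still uniform on a set of odd size. Thus $2^{k-m}$ divides an odd number, and $k=m$.

For the converse, take $U,U'$ constant when $m(S)=0$. When $m(S)=m\ge1$, draw $U'$ uniformly from $[2^m-1]$ using fresh randomness. Put $U=0$ if $B=1$, and $U=U'$ otherwise. Then $U$ is uniform on $\{0,\ldots,2^m-1\}$. Supply the auxiliary variables of TWO and ODD from the groups $\F^m$ and $\mathbb{Z}/(2^m-1)\mathbb{Z}$. Each new variable has entropy at most $H(S)+\mathbf{E}[m(S)]$.
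\end{IEEEproof}

\subsection{Construction of the Machine}

Let $q_{\mathrm{init}}$ and $q_{\mathrm{step}}$ be integer polynomials. A \emph{run} on input $\mathbf{a}\in[0,1]^c$ is an infinite sequence $\mathbf{r}_0,\mathbf{r}_1,\ldots\in[0,1]^k$ such that
\[
q_{\mathrm{init}}(\mathbf{a},\mathbf{r}_0)=0,\qquad q_{\mathrm{step}}(\mathbf{r}_m,\mathbf{r}_{m+1})=0\quad(m\ge0).
\]
Let $t_m$ be the first entry of $\mathbf{r}_m$. The \emph{weight} of the run is $\sum_{m\ge0}2^{-m-1}\log(1/t_m)$.

\begin{lem}\label{lem:machine}
For every $\Sigma^1_1$ set $\cA'\subseteq[0,1]^c$, there are $k,q_{\mathrm{init}},q_{\mathrm{step}}$ with the following properties. In every run, each $\log(1/t_m)$ is a nonnegative integer and the weight is at most $1$. There is a run of weight $1$ on input $\mathbf{a}$ if and only if $\mathbf{a}\in\cA'$.
\end{lem}

\begin{IEEEproof}
Take $D$ from (F1), and consider a nondeterministic counter machine that works in rounds. In round $m$ it reads the next binary digit of each entry of $\mathbf{a}$, obtaining $\alpha_m$. It then guesses $\beta_m$ by a loop that either increments a counter or exits. Next it computes $D(\alpha^m,\beta^m)$, which a counter machine can do \cite{minsky}. If the result is false, it stops. Otherwise it executes one \emph{marked} instruction, which changes only the control state, and begins the next round. All other instructions are unmarked. By (F1), some execution uses the marked instruction infinitely often if and only if $\mathbf{a}\in\cA'$.

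We store a configuration in a vector with entries in $[0,1]$, and use primes for values after a step.
\begin{itemize}
\item The control state is one of finitely many rational numbers.
\item A counter with value $i$ is stored as $r=2^{-i}$. Increment is $2r'=r$, decrement is $r'=2r$, and a successful zero test is $r=r'=1$. The bound $r'\le1$ blocks a decrement at zero.
\item Each entry $a$ of the input is stored initially as $r=a$. Reading the digit $\alpha\in\{0,1\}$ is $r'=2r-\alpha$. After $m$ readings, $r=2^m(a-\sum_{i\le m}2^{-i}\alpha_i)$. So the infinite digit sequences that keep $r$ in $[0,1]$ are exactly the binary expansions of $a$.
\item There are two further entries, the first entry $t$ and an entry $\gamma$ that is initially $1/2$. An unmarked instruction requires $t=1$ and $\gamma'=\gamma^2$. The marked instruction requires $t=\gamma$ and $\gamma'=\gamma$. Neither constrains $t'$.
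\end{itemize}
Counters and input entries not used by an instruction are unchanged. Each instruction is thus a system of polynomial equations, which we combine into a sum of squares. Let $q_{\mathrm{step}}$ be the product of these sums over all instructions. Let $q_{\mathrm{init}}$ be the sum of squares that fixes all initial entries except $t$. Clear denominators in both. The runs then correspond to the infinite executions of the machine.

If $i$ of the first $m$ steps are marked, then $\log(1/\gamma_m)=2^{m-i}$. If the next step is marked, it contributes $2^{-m-1}2^{m-i}=2^{-i-1}$ to the weight. Unmarked steps contribute nothing. So a run with $J\le\infty$ marked steps has weight $1-2^{-J}$.
\end{IEEEproof}

\subsection{Construction of Paths}

Introduce constant registers $\mathbf{a}\in[0,1]^c$. For $i\in\{0,1\}$, introduce registers $\mathbf{r}^{(i)}\in[0,1]^k$ and $\iota_i$ that are functions of $S_i$. Finally introduce registers $\delta$ and $t$ with no such restriction. Using Lemma \ref{lem:poly}, impose
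\begin{align}
\mathrm{PATH}:\ &\delta(1-\delta)=\iota_0(1-\iota_0)=\iota_1(1-\iota_1)=0\nonumber\\
&\wedge\ \iota_0\,q_{\mathrm{init}}(\mathbf{a},\mathbf{r}^{(0)})=\iota_1\,q_{\mathrm{init}}(\mathbf{a},\mathbf{r}^{(1)})=0\nonumber\\
&\wedge\ (1-\delta)\,q_{\mathrm{step}}(\mathbf{r}^{(0)},\mathbf{r}^{(1)})+\delta\,q_{\mathrm{step}}(\mathbf{r}^{(1)},\mathbf{r}^{(0)})=0\nonumber\\
&\wedge\ t=(1-\delta)r^{(0)}_1+\delta r^{(1)}_1\nonumber\\
&\wedge\ \mathbf{E}[3(1-\delta)-1-2\iota_0\,|\,S_0]=0\ \wedge\ \mathbf{E}[3\delta-1-2\iota_1\,|\,S_1]=0.\label{eq:flow}
\end{align}

\begin{lem}\label{lem:path}
If PATH holds, then in each coordinate $\log(1/t)$ takes nonnegative integer values and $\mathbf{E}[\log(1/t)]\le1$, with equality only if $\mathbf{a}\in\cA'$. Conversely, for every $\mathbf{a}\in\cA'$, PATH has a canonical model with $H(T)=2$ and $\mathbf{E}[\log(1/t)]=1$.
\end{lem}

\begin{IEEEproof}
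Fix a coordinate. Form a directed graph whose vertices are the pairs $(i,s)$ with $s$ in the support of $S_i$. Each vertex carries a configuration $\mathbf{r}^{(i)}$ and a flag $\iota=\iota_i$. Each value of $T$ is an edge from $(\delta,S_\delta)$ to $(1-\delta,S_{1-\delta})$, and $t$ is the first entry of the configuration at its tail.

Let $\mu$ and $\nu$ be the distributions of the tail and the head. At $v=(i,s)$ we have $\mu(v)+\nu(v)=\mathbf{P}(S_i=s)>0$, and \eqref{eq:flow} says
\[
3\mu(v)=(1+2\iota(v))(\mu(v)+\nu(v)).
\]
Thus $\nu(v)=0$ if $\iota(v)=1$, and $\nu(v)=2\mu(v)$ otherwise. In particular $\mu$ is positive everywhere, and $\mu=\frac12\mu_0+\frac12\nu$ with $\mu_0:=2\iota\mu$. Summing over the vertices shows that $\mu_0$ is a probability distribution.

Let $M$ be the transition kernel from tail to head, so that $\nu=\mu M$. Iterating $\mu=\frac12\mu_0+\frac12\mu M$ gives
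\[
\mu=\sum_{m\ge0}2^{-m-1}\mu_0M^m.
\]
The Markov chain with kernel $M$ started from $\mu_0$ begins at a flagged vertex and follows edges. Its configurations therefore form a run on input $\mathbf{a}$. By the last formula, every vertex lies on such a run, and $\mathbf{E}[\log(1/t)]$ is the expected weight of the random run. Lemma \ref{lem:machine} now gives the first assertion.

For the converse, take a run $\mathbf{r}_0,\mathbf{r}_1,\ldots$ of weight $1$. Choose $m\ge0$ with probability $2^{-m-1}$. Let $S_0$ and $S_1$ be the even and the odd element of $\{m,m+1\}$. Put $\mathbf{r}^{(i)}=\mathbf{r}_{S_i}$, $\iota_i=\mathbf{1}\{S_i=0\}$, $\delta=m\bmod2$ and $t=t_m$. The outgoing edge has conditional probability $1$ at vertex $0$ and $1/3$ at every other vertex, so PATH holds.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\cA'\subseteq[0,1]^{2d}$ consist of the vectors $\mathbf{a}=(\theta_1,\ldots,\theta_d,\tau_1,\ldots,\tau_d)$ such that every $\log(1/\tau_i)$ is a nonnegative integer and
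\[
\mathbf{s}(\mathbf{a}):=\big(H_b(\theta_i)+\log(1/\tau_i)\big)_{i\in[d]}\in\cA.
\]
This set is $\Sigma^1_1$, and $\mathbf{s}$ maps it onto $\cA$. Write $b[r]$ for the data bit whose register is $r$. Let $\mathcal{C}$ consist of the relations defining the registers, the predicate PATH for $\cA'$, and
\begin{align*}
&Z_0\equiv X_y\ \wedge\ \mathrm{LOG}(b[t],U|T)\\
&\wedge\ \bigwedge_{i\in[d]}\Big(\mathrm{IND}(b[\theta_i])\ \wedge\ \mathrm{LOG}(b[\tau_i],U_i)\ \wedge\ X_{b[\theta_i]}\perp U_i\ \wedge\ Z_i\equiv(X_{b[\theta_i]},U_i)\Big).
\end{align*}
In the second line, the conditioning variable of IND and LOG is a constant. All auxiliary variables are counted among the variables of $\mathcal{C}$.

Consider a solution, with $N=H(Z_0)$. Let $t^{(j)}$ and $\mathbf{a}^{(j)}$ be the registers in coordinate $j$. By Lemmas \ref{lem:log} and \ref{lem:path},
\[
H(U|T)=\sum_{j=1}^N\mathbf{E}[\log(1/t^{(j)})]\le N.
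\]
This proves (a). If equality holds, then $\mathbf{a}^{(j)}\in\cA'$ for every $j$. Lemma \ref{lem:log} then applies to each $U_i$, and together with IND it gives
\[
H(Z_i)=H(X_{b[\theta_i]})+H(U_i)=\sum_{j=1}^N\big(H_b(\theta_i^{(j)})+\log(1/\tau_i^{(j)})\big).
\]
Hence $(H(Z_0),\ldots,H(Z_d))=\sum_j(1,\mathbf{s}(\mathbf{a}^{(j)}))$ has the form stated in (b).

Conversely, let $\mathbf{a}\in\cA'$. Take the canonical model of Lemma \ref{lem:path}, and extend it by Lemma \ref{lem:log}, using independent randomness for each instance of LOG. The bits $b[\theta_i]$ and $b[\tau_i]$ have constant registers and are independent given $T$. They are therefore independent, and so $X_{b[\theta_i]}\perp U_i$. This is a solution with finite entropies and $H(U|T)=H(Z_0)=1$, and it realizes $(1,\mathbf{s}(\mathbf{a}))$. Combining independent solutions adds their entropy vectors, and constant variables give the empty sum. This completes the proof of Theorem \ref{thm:main}.

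\section{Non-Borelness of the Entropic Region\label{sec:borel}}

Theorem \ref{thm:main} gives sections of $\Gamma_n^*$ with non-Borel projections. This is not yet enough, since a Borel set can have a non-Borel projection. It cannot, however, if its fibers are convex subsets of a finite-dimensional space. We obtain convex fibers by time sharing, and include the short proof of this known fact.

\begin{thm}\label{thm:borel}
There is an $n_0$ such that $\Gamma_n^*$ is not Borel for any $n\ge n_0$.
\end{thm}

\begin{IEEEproof}
By (F2), take a $\Sigma^1_1$ set $\cA_0\subseteq[0,1]$ that is not Borel. Apply Theorem \ref{thm:main} to $\cA=\{(s,s^2):s\in\cA_0\}$, and let $n$ be the number of variables in $\mathcal{C}$. We show that $\Gamma_{n+1}^*$ is not Borel. This suffices, because $\Gamma_{n+1}^*$ is a linear section of each larger region, obtained by making the extra variables constant.

Suppose $\Gamma_{n+1}^*$ is Borel. Let $\mathcal{G}$ be the set of all vectors $\mathbf{h}(Y^n|Q)$. It is convex, since a time-sharing coin can be included in $Q$. For an integer $m\ge0$, let $\Phi_m(\mathbf{g})\in\mathbb{R}^{2^{n+1}-1}$ have entry $m+g_{S\setminus\{n+1\}}$ at $S$, where $g_\emptyset=0$. Then
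\[
\mathcal{G}=\bigcup_{m\ge0}\Phi_m^{-1}(\Gamma_{n+1}^*).
\]
For the inclusion $\supseteq$, take $Q$ to be the last variable. For $\subseteq$, adjoin an independent biased bit to $Q$ to make its entropy an integer, and replace each $Y_i$ by $(Y_i,Q)$. Hence $\mathcal{G}$ is Borel.

Identify $Y^n$ with the variables of $\mathcal{C}$. For $s\in[0,1]$, let $\mathcal{G}_s$ be the set of vectors $\mathbf{h}(Y^n|Q)\in\mathcal{G}$ that satisfy the linear equations of $\mathcal{C}$ together with
\[
H(U|T,Q)=H(Z_0|Q)=1,\qquad H(Z_1|Q)=s,\qquad H(Z_2|Q)=s^2.
\]
Each $\mathcal{G}_s$ is convex, and $\{(s,\mathbf{g}):\mathbf{g}\in\mathcal{G}_s\}$ is Borel.

We claim that $\mathcal{G}_s\ne\emptyset$ if and only if $s\in\cA_0$. If $s\in\cA_0$, use Theorem \ref{thm:main}(b) with $Q$ constant. Conversely, take a point of $\mathcal{G}_s$. Conditional mutual information is nonnegative, so $\mathcal{C}$ holds given each value $Q=q$. By (a), we have $H(U|T,Q=q)\le H(Z_0|Q=q)$ for each $q$. The averages are equal, so equality holds for each $q$. By (b), the entropies of $Z_0,Z_1,Z_2$ given $Q=q$ form a finite sum $\sum_j(1,s_{qj},s_{qj}^2)$ with $s_{qj}\in\cA_0$. Therefore
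\[
\sum_q\mathbf{P}(Q=q)\sum_j(s_{qj}-s)^2=H(Z_2|Q)-2sH(Z_1|Q)+s^2H(Z_0|Q)=0.
\]
The sum has at least one term because $H(Z_0|Q)=1$. So $s\in\cA_0$.

For a set $J$ of coordinates, possibly empty, and $\mathbf{c}\in\mathbb{Q}^J$, let $\mathcal{E}_{J,\mathbf{c}}$ be the set of $s$ for which exactly one $\mathbf{g}\in\mathcal{G}_s$ has $\mathbf{g}_J=\mathbf{c}$. It is contained in $\cA_0$, and it is coanalytic by (F4). Now let $s\in\cA_0$. Choose $J$ so that $\mathbf{g}\mapsto\mathbf{g}_J$ maps the affine hull of $\mathcal{G}_s$ bijectively onto $\mathbb{R}^J$. A nonempty convex set has nonempty relative interior, so the image of $\mathcal{G}_s$ contains a rational point $\mathbf{c}$. Then $s\in\mathcal{E}_{J,\mathbf{c}}$.

Thus $\cA_0$ is the union of the countably many sets $\mathcal{E}_{J,\mathbf{c}}$. By (F3) it is coanalytic, and hence Borel. This is a contradiction.
\end{IEEEproof}

\begin{cor}
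Let $n\ge n_0$. Consider any countable family of conditional inequalities
\[
\phi_1(\mathbf{v})\ge0\ \wedge\cdots\wedge\ \phi_k(\mathbf{v})\ge0\quad\Rightarrow\quad\phi_0(\mathbf{v})\ge0
\]
that are valid on $\Gamma_n^*$, where the $\phi_i$ are Borel functions. Some vector satisfies all of them and is not entropic.
\end{cor}

\begin{IEEEproof}
The vectors satisfying all of them form a Borel set containing $\Gamma_n^*$.
\end{IEEEproof}

\section{Complexity of Related Problems\label{sec:related}}

We first determine the degree of unsolvability of conditional information inequalities.

\begin{cor}\label{cor:pi11}
For every sufficiently large fixed $n$, the problem of deciding whether
\[
\mathbf{v}\in\Gamma_n^*\ \wedge\ \mathbf{a}_1^T\mathbf{v}\le0\ \wedge\ \mathbf{a}_2^T\mathbf{v}\le0\ \wedge\ \mathbf{a}_3^T\mathbf{v}\le0\quad\Rightarrow\quad v_{\{1\}}\le0,
\]
given $\mathbf{a}_1,\mathbf{a}_2,\mathbf{a}_3\in\mathbb{Q}^{2^n-1}$, is $\Pi^1_1$-complete. So is the validity problem for general conditional linear, or conditional affine, information inequalities with rational coefficients.
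\end{cor}

\begin{IEEEproof}
All these problems are $\Pi^1_1$ because $\Gamma_n^*$ is $\Sigma^1_1$. For hardness, let $E\subseteq\mathbb{N}$ be $\Sigma^1_1$-complete, and apply Theorem \ref{thm:main} once, to $\cA=\{(e,e^2):e\in E\}$. List $Z_0$ as the first variable. Given $e\in\mathbb{N}$, take the following three linear forms:
\begin{itemize}
\item the sum of the conditional mutual informations in $\mathcal{C}$;
\item $H(Z_0)-H(U|T)$;
\item $H(Z_2)-2eH(Z_1)+e^2H(Z_0)$.
\end{itemize}
When the first two are nonpositive, the third equals $\sum_{j=1}^N(e_j-e)^2$, where $N=H(Z_0)$ and $e_j\in E$. Every such choice of $N$ and $e_j$ occurs. So a counterexample exists if and only if $e\in E$. Unused variables may be added freely.
\end{IEEEproof}

Next we identify the relations among entropies that can be defined by the affine existential information predicates of \cite{li-affine}.

\begin{cor}\label{cor:univ}
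A set $\cA\subseteq[0,\infty)^d$ is $\Sigma^1_1$ if and only if
\begin{equation}
\cA=\{(v_{\{1\}},\ldots,v_{\{d\}}):\ \mathbf{v}\in\Gamma_n^*,\ \mathbf{A}\mathbf{v}=\mathbf{b}\}\label{eq:proj}
\end{equation}
for some $n\ge d$ and rational $\mathbf{A},\mathbf{b}$. Moreover, for each $d$ there are a single $n$ and a single rational matrix $\mathbf{A}$ such that, as $\mathbf{b}$ ranges over real vectors, the sets \eqref{eq:proj} are exactly the analytic subsets of $[0,\infty)^d$.
\end{cor}

\begin{IEEEproof}
Since $\Gamma_n^*$ is $\Sigma^1_1$, the right side of \eqref{eq:proj} is analytic, and it is $\Sigma^1_1$ when $\mathbf{A},\mathbf{b}$ are rational. Conversely, add the equations $H(U|T)=H(Z_0)=1$ to the relations of Theorem \ref{thm:main}, and list $Z_1,\ldots,Z_d$ first. For the second assertion, apply the first to the universal set in (F2), and fix its parameter by one more equation.
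\end{IEEEproof}

Finally, the construction shows that the convention on alphabets affects which inequalities are valid.

\begin{cor}
There is a conditional linear information inequality with rational coefficients that holds for all random variables with finite alphabets, and fails for some discrete random variables with finite entropies.
\end{cor}

\begin{IEEEproof}
Take any nonempty $\cA$ in Theorem \ref{thm:main}, and consider the inequality $\mathcal{C}\Rightarrow H(Z_0)\le0$. It fails by (b). In any counterexample we have $N\ge1$, and the proof of Lemma \ref{lem:path} produces a run whose configurations are carried by values of $S_0$ and $S_1$. Every run has infinitely many unmarked steps, so its entry $\gamma$ takes infinitely many values. Hence $T$ has infinite support.
\end{IEEEproof}

\end{document}
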